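\documentclass[reqno,10pt]{amsart}
\usepackage{amssymb,enumitem}

\newcommand{\R}{\mathbb R}
\renewcommand{\P}{\mathbb P}
\newcommand{\HH}{\mathbb H}
\newcommand{\jac}{\mathcal J}
\newcommand{\sa}{\mathsf a}
\newcommand{\cO}{\mathcal O}
\newcommand{\G}{\Gamma}
\newcommand{\g}{\gamma}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\PGL}{\mathsf{PGL}}
\DeclareMathOperator{\PSL}{\mathsf{PSL}}
\DeclareMathOperator{\SL}{\mathsf{SL}}
\DeclareMathOperator{\SO}{\mathsf{SO}}
\DeclareMathOperator{\PO}{\mathsf{PO}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Jac}{Jac}

\numberwithin{equation}{section}
\setlist[enumerate,1]{label={\upshape(\roman*)}}
\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}
\newtheorem*{statement}{Statement $(\star)$}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
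\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{assumption}[thm]{Assumption}
\newtheorem{remark}[thm]{Remark}

\title{The volume of shadows in a Lipschitz limit set}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Pozzetti, Sambarino and Wienhard stated that the unstable Jacobian has critical exponent one for every strongly irreducible projective Anosov group whose limit set is a Lipschitz manifold of dimension $p$, and that weak irreducibility suffices when $p=1$. We show that this statement is false for every $p\geq2$, and we give a short proof of a corrected one. The area formula yields a variant of the unstable Jacobian whose critical exponent is one with no irreducibility assumption. From it we recover the case $p=1$ in full, and the original equality for all the classes of groups to which they applied it. The counterexamples are symmetric powers of bent hyperbolic lattices.
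\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\G<\PGL_d(\R)$ be a projective Anosov subgroup and let $\Lambda\subset\P(\R^d)$ be its limit set. For convex cocompact groups of hyperbolic isometries, Sullivan \cite{Sul} read the growth of an orbit from the size of its shadows in the limit set. In higher rank there are many ways to measure growth, and one has to find out which of them is seen by $\Lambda$. Pozzetti--Sambarino--Wienhard \cite{PSW} proposed an answer when $\Lambda$ is a Lipschitz submanifold, that is, locally the graph of a Lipschitz map.

This paper gives a short proof of their theorem for limit curves, and of a corrected version in all dimensions. A correction is unavoidable: in dimension at least two the theorem is false as stated, so it cannot be proved in its original generality.

\subsection*{The unstable Jacobian}
Write $\sigma_1(g)\geq\dots\geq\sigma_d(g)$ for the singular values of a matrix $g$. The simple roots and the \emph{$p$-th unstable Jacobian}, evaluated on the Cartan projection of $g$, are
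\[
\sa_k(g)=\log\frac{\sigma_k(g)}{\sigma_{k+1}(g)},\qquad
\jac^u_p(g)=\sum_{i=2}^{p+1}\log\frac{\sigma_1(g)}{\sigma_i(g)}
=\log\frac{\|g\|^{p+1}}{\|\wedge^{p+1}g\|}.
\]
The \emph{critical exponent} of a function $\varphi$ on $\G$ is
\[
h_\G(\varphi)=\limsup_{T\to\infty}\frac1T\log\#\{\g\in\G:\varphi(\g)<T\}.
\]
Whenever we prove that an exponent equals one, the limit exists, and our lower bounds also hold for the lower limit. The group $\G$ is \emph{weakly irreducible} if $\Lambda$ spans $\R^d$, and \emph{strongly irreducible} if all its finite index subgroups are irreducible. Theorem A of \cite{PSW} is the following assertion.

\begin{statement}
Suppose that the limit set of a projective Anosov subgroup $\G<\PSL_d(\R)$ is a Lipschitz submanifold of dimension $p$. If $\G$ is strongly irreducible, or if $p=1$ and $\G$ is weakly irreducible, then $h_\G(\jac^u_p)=1$.
\end{statement}

The argument in \cite{PSW} treats the two inequalities separately. One comes from coverings by ellipsoids and a bound for Hausdorff dimension by the affinity exponent. The other comes from Patterson--Sullivan theory on a flag manifold. For $p\geq2$ the second half relies on \cite[Lemma 6.8]{PSW}, which in turn uses Labourie \cite[Proposition 10.3]{Lab}.

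Kim--Zimmer \cite[\S11]{KZ} avoid this step by assuming irreducibility on $\wedge^{p+1}\R^d$ as well. Stamatiou \cite{Sta} gave counterexamples to both auxiliary results. He also carried the original strategy through for Zariski dense subgroups of $\SL_d(\R)$ and of $\SO(m,n)$ with $m\neq n$, and for AdS quasi-Fuchsian groups. We know of no earlier counterexample to $(\star)$ itself.

\subsection*{The tangential Jacobian}
At almost every $x\in\Lambda$, the limit set is tangent to $\P(V_x)$ for a $(p+1)$-dimensional subspace $V_x\subset\R^d$. Let $W\subset\wedge^{p+1}\R^d$ be the smallest subspace that contains the line $\wedge^{p+1}V_x$ for almost every $x$. We define the \emph{tangential Jacobian} by
\[
\jac_W(\g)=\log\frac{\|\g\|^{p+1}}{\big\|\wedge^{p+1}\g|_W\big\|}\ \geq\ \jac^u_p(\g).
\]
This is the function seen by the limit set.

\begin{thmA}\label{A}
Let $\G<\PGL_d(\R)$ be projective Anosov, with limit set a Lipschitz submanifold of dimension $p\geq1$. There is $C>0$ such that, for all $T\geq1$,
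\[
C^{-1}e^T\leq\#\{\g\in\G:\jac_W(\g)<T\}\leq CTe^T.
\]
In particular $h_\G(\jac_W)=1$ and $h_\G(\jac^u_p)\geq1$.
\end{thmA}

Both bounds follow from one estimate: the shadow of $\g$ in $\Lambda$ has volume comparable to $e^{-\jac_W(\g)}$. That estimate uses only the area formula and the equivalence of norms in finite dimension. No ellipsoid coverings, Patterson--Sullivan measures or structure theory of semisimple groups are needed.

To return to the unstable Jacobian it is enough to show that $\jac_W-\jac^u_p$ is bounded. This gives the next theorem. The terms in its last two items are recalled in \S\ref{s:higher}.

\begin{thmA}\label{B}
Under the hypotheses of Theorem \ref{A}, one has $h_\G(\jac^u_p)=1$ in each of the following cases:
\begin{enumerate}
\item $p=1$ and $\G$ is weakly irreducible;
\item $\G$ acts irreducibly on $\wedge^{p+1}\R^d$, for instance $\G$ is Zariski dense;
\item $\G$ is $(1,1,p+1)$-hyperconvex;
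\item $\G<\PO(p+1,q)$ is $\HH^{p+1,q-1}$-convex cocompact.
\end{enumerate}
\end{thmA}

Item (i) is the whole of $(\star)$ for $p=1$, and (ii) contains the version used in \cite{KZ}. Item (iii) is \cite[Corollary 7.4]{PSW} without irreducibility. It is remarked there that this can also be obtained by the methods of Potrie--Sambarino \cite{PS}. Item (iv) is \cite[Corollary 8.3]{PSW}, again without irreducibility. It includes the groups used in \cite{Sta} to disprove \cite[Lemma 6.8]{PSW}, so those groups do satisfy the conclusion of $(\star)$.

Together, the four items cover every use of $(\star)$ in \cite{PSW}. The proof also applies whenever the transversality needed by the original argument holds (Remark \ref{r:mu}).

\subsection*{Strong irreducibility is not enough}

\begin{thmA}\label{C}
Let $p\geq2$ and $d=\binom{2p+1}{p}$. There are strongly irreducible projective Anosov subgroups $\G<\PSL_d(\R)$ whose limit set is a $\mathrm C^1$ sphere of dimension $p$ and for which $h_\G(\jac^u_p)$ is arbitrarily large.
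\end{thmA}

Thus $(\star)$ already fails in $\PSL_{10}(\R)$. The reason is that, in a symmetric power, the directions least contracted by a group element need not be tangent to the limit set. Bending a closed hyperbolic manifold produces enough such elements to change the critical exponent.

\subsection*{Plan of the paper}
In \S\ref{s:prelim} we recall boundary maps and shadows. Theorem \ref{A} is proved in \S\ref{s:volume} and Theorem \ref{B} in \S\ref{s:unstable}. Section \ref{s:counter}, which does not depend on these two sections, contains the proof of Theorem \ref{C}. No result of \cite{PSW} is used in the proofs.

\section{Preliminaries}\label{s:prelim}

We collect here the standard facts on Anosov subgroups and hyperbolic groups that we need. A scalar product on $\R^d$ is fixed. It induces norms on the exterior powers and the round metric on $\P(\R^d)$. Changing it alters $\sa_k$, $\jac^u_p$ and $\jac_W$ by bounded amounts. Elements of $\PGL_d(\R)$ are represented by matrices, and we write $gw$ for $(\wedge^kg)w$.

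\subsection{Singular values and boundary maps}
Choose for each $g$ a singular value decomposition
\[
gv=\sum_{i=1}^d\sigma_i(g)\,f^g_i(v)\,u^g_i,
\]
where $(u_i^g)$ and $(f_i^g)$ are orthonormal bases of $\R^d$ and of its dual. For $w\in\wedge^k\R^d$, the coordinate of $gw$ along $u^g_1\wedge\dots\wedge u^g_k$ gives
\begin{equation}\label{e:top}
\|gw\|\geq\sigma_1(g)\cdots\sigma_k(g)\,\big|(f^g_1\wedge\dots\wedge f^g_k)(w)\big|.
\end{equation}
Let $U_k(g)$ be the span of $u_1^g,\dots,u_k^g$. If $\sa_k(g)>0$, then
\[
U_{d-k}(g^{-1})=\ker f^g_1\cap\dots\cap\ker f^g_k.
\]

A finitely generated subgroup $\G<\PGL_d(\R)$, with word length $|\cdot|$, is \emph{$\sa_k$-Anosov} if there are $\mu,c>0$ with $\sa_k(\g)\geq\mu|\g|-c$ for all $\g\in\G$. For $k=1$ it is called \emph{projective Anosov}.

\begin{thm}[{\cite{KLP,BPS,GGKW}}]\label{t:boundary}
An $\sa_k$-Anosov subgroup $\G$ is word hyperbolic. It has continuous equivariant maps $\xi^k,\xi^{d-k}$ from $\partial\G$ to the Grassmannians of $k$-planes and of $(d-k)$-planes such that:
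\begin{enumerate}
\item $\xi^k(x)\oplus\xi^{d-k}(z)=\R^d$ whenever $x\neq z$;
\item if $\g_n\to z\in\partial\G$, then $U_k(\g_n)\to\xi^k(z)$ and $U_{d-k}(\g_n)\to\xi^{d-k}(z)$.
\end{enumerate}
\end{thm}

For $k=1$ the map $\xi^1$ is a homeomorphism onto the limit set $\Lambda$, and we use it to identify $\partial\G$ with $\Lambda$.

\subsection{Shadows}
Let $\G$ be an infinite projective Anosov subgroup. Fix a metric $\delta$ inducing the topology of the compact space $\overline\G=\G\cup\partial\G$. As in Blayac--Canary--Zhu--Zimmer \cite{BCZZ}, put
\[
B_\eps(\g)=\{x\in\Lambda:\delta(x,\g^{-1})\geq\eps\},\qquad
\cO_\eps(\g)=\g B_\eps(\g),
\]
and call $\cO_\eps(\g)$ the \emph{shadow} of $\g$.

Two sequences in $\overline\G$ approach the same boundary point only if the geodesics joining them leave every ball about the identity. Conversely, if these geodesics leave every ball, the distance $\delta$ between the two sequences tends to zero; see \cite[III.H.3]{BH}. By compactness:
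\begin{itemize}
\item there is $\eps_0>0$ such that the origin and the endpoint of any geodesic ray through the identity are at least $\eps_0$ apart;
\item for every $\eps>0$ there is $R$ such that a geodesic ray whose origin and endpoint are at least $\eps$ apart passes within word distance $R$ of the identity.
\end{itemize}

\begin{lemma}\label{l:shadows}
Let $0<\eps\leq\eps_0$. There is $C>0$ with the following properties.
\begin{enumerate}
\item If $(\g_n)$ is a geodesic ray from the identity to $x$, then $x\in\cO_\eps(\g_n)$ for all $n$.
\item For $m\geq1$, a point of $\Lambda$ lies in $\cO_\eps(\g)$ for at most $Cm$ elements $\g$ with $|\g|\leq m$.
\item If $v$ is a unit vector spanning a point of $B_\eps(\g)$, then $\|\g v\|\geq C^{-1}\|\g\|$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $(\g_n)$ be a geodesic ray from the identity to $x$. Its translate by $\g^{-1}$ goes from $\g^{-1}$ to $\g^{-1}x$. If $\g=\g_n$, the translate passes through the identity, which gives (i). If $x\in\cO_\eps(\g)$ and $|\g|\leq m$, it passes within $R$ of the identity. So $\g$ is within $R$ of some $\g_n$ with $n\leq m+R$, which gives (ii).

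Suppose that (iii) fails. Then there are distinct $\eta_n\in\G$ and unit vectors $v_n$, spanning points $x_n\in B_\eps(\eta_n)$, with $\|\eta_nv_n\|/\|\eta_n\|\to0$. Passing to a subsequence, $\eta_n^{-1}\to z$ and $x_n\to x\neq z$. By \eqref{e:top}, $f_1^{\eta_n}(v_n)\to0$, while $\ker f_1^{\eta_n}\to\xi^{d-1}(z)$. Hence $x\subset\xi^{d-1}(z)$, contradicting Theorem \ref{t:boundary}(i).
\end{proof}

\section{The volume of shadows}\label{s:volume}

The goal of this section is Theorem \ref{A}. The following is in force here and in \S\ref{s:unstable}.

\begin{assumption}
The subgroup $\G<\PGL_d(\R)$ is projective Anosov and $\Lambda$ is a Lipschitz submanifold of dimension $p\geq1$.
\end{assumption}

\subsection{The area formula}
Let $\nu$ be the restriction to $\Lambda$ of the $p$-dimensional Hausdorff measure $\mathcal H^p$. It is finite, non-zero and has no atoms. By Rademacher's theorem, the space $V_x$ of the introduction is defined for $\nu$-almost every $x$. Let $v_x\in x$ and $w_x\in\wedge^{p+1}V_x$ be unit vectors; their signs play no role.

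The subspaces containing $w_x$ for almost every $x$ are closed under finite intersections, so there is a smallest one, $W\neq0$. It is $\G$-invariant, because $\G$ preserves null sets and $\g V_x=V_{\g x}$.

Let $F$ be a smooth map from a neighborhood of a Borel set $E\subset\Lambda$ to a Riemannian manifold. Let $\Jac_xF$ be the factor by which $dF$ multiplies $p$-dimensional volume on $T_x\Lambda$. The area formula \cite[3.2.20]{Fed} gives
\begin{equation}\label{e:area}
\mathcal H^p(F(E))\leq\int_E\Jac_xF\,d\nu(x),
\end{equation}
with equality if $F$ is injective on $E$.

We apply it to $F=\g\in\G$; the computation is the same as in \cite[Lemma 6.3]{PSW}. Complete $v=v_x$ to an orthonormal basis $v,v_1,\dots,v_p$ of $V_x$. The differential of $u\mapsto\g u/\|\g u\|$ at $v$ sends $v_i$ to the component of $\g v_i/\|\g v\|$ orthogonal to $\g v$. These $p$ vectors span a parallelepiped of volume $\|\g v\wedge\g v_1\wedge\dots\wedge\g v_p\|/\|\g v\|^{p+1}$. Therefore
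\begin{equation}\label{e:change}
\nu(\g E)=\int_E\frac{\|\g w_x\|}{\|\g v_x\|^{p+1}}\,d\nu(x).
\end{equation}

\subsection{The shadow estimate}
The next proposition is an analogue of Sullivan's shadow lemma \cite{Sul}. Comparing an operator norm with an average over a measure is a familiar device in the theory of random matrix products, see \cite{BL}.

\begin{prop}\label{p:shadow}
There are $\eps\in(0,\eps_0]$ and $C>0$ such that, for all $\g\in\G$,
\[
C^{-1}e^{-\jac_W(\g)}\leq\nu(\cO_\eps(\g))\leq Ce^{-\jac_W(\g)}.
\]
\end{prop}

\begin{proof}
Consider the seminorm $A\mapsto\int_\Lambda\|Aw_x\|\,d\nu$ on $\Hom(W,\wedge^{p+1}\R^d)$. If it vanishes at $A$, then $\ker A$ contains almost every $w_x$, so $\ker A=W$. It is therefore a norm, and there is $b>0$ such that
\[
\int_\Lambda\|Aw_x\|\,d\nu\geq2b\|A\|\qquad\text{for all }A.
\]
Since $\nu$ has no atoms and $\overline\G$ is compact, we can choose $\eps\leq\eps_0$ so that every $\eps$-ball of $\overline\G$ has measure at most $b$. The set $B_\eps(\g)$ is the complement in $\Lambda$ of such a ball. Taking $A=\wedge^{p+1}\g|_W$, we get
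\[
b\|A\|\leq\int_{B_\eps(\g)}\|\g w_x\|\,d\nu\leq\nu(\Lambda)\|A\|.
\]
On $B_\eps(\g)$, the denominator in \eqref{e:change} is comparable to $\|\g\|^{p+1}$ by Lemma \ref{l:shadows}(iii). Hence $\nu(\cO_\eps(\g))$ is comparable to $\|A\|/\|\g\|^{p+1}=e^{-\jac_W(\g)}$.
\end{proof}

\subsection{Counting}

\begin{proof}[Proof of Theorem \ref{A}]
Take $\eps$ from Proposition \ref{p:shadow}, and put $\G_T=\{\g:\jac_W(\g)<T\}$ for $T\geq1$. Below, $C_1,C_2,\dots$ do not depend on $T$. Note that
\begin{equation}\label{e:proper}
\jac_W(\g)\geq\jac^u_p(\g)\geq\sa_1(\g)\geq\mu|\g|-c.
\end{equation}

By \eqref{e:proper}, the elements of $\G_T$ have length at most $C_1T$. By Lemma \ref{l:shadows}(ii), their shadows cover each point at most $C_2T$ times. Each of these shadows has measure at least $C_3^{-1}e^{-T}$, so
\[
C_3^{-1}e^{-T}\,\#\G_T\leq C_2T\,\nu(\Lambda).
\]

For the lower bound, operator norms on $\R^d$ and on the invariant space $W$ are submultiplicative. So $\jac_W$ changes by at most a constant $C_4$ along an edge of the Cayley graph. Along a geodesic ray from the identity it starts at $0$ and tends to infinity, so it takes a value in $[T-C_4,T)$. By Lemma \ref{l:shadows}(i), the shadows of the elements with $\jac_W\in[T-C_4,T)$ cover $\Lambda$. Each has measure at most $C_5e^{-T}$, so
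\[
\nu(\Lambda)\leq C_5e^{-T}\,\#\G_T.
\]
Finally, $h_\G(\jac^u_p)\geq h_\G(\jac_W)$ because $\jac_p^u\leq\jac_W$.
\end{proof}

\section{The critical exponent of the unstable Jacobian}\label{s:unstable}

In this section we prove Theorem \ref{B}. Item (ii) is immediate from Theorem \ref{A}: the non-zero invariant space $W$ is then all of $\wedge^{p+1}\R^d$, so $\jac_W=\jac^u_p$. The other three items follow from one criterion.

\subsection{Limit projections}

\begin{defi}
Let $\g_n\in\G$ be such that $\g_n^{-1}\to z\in\Lambda$ and $f_i^{\g_n}\to f_i$ for $1\leq i\leq p+1$. The associated \emph{limit projection} is
\[
F=\Big(\frac{f_2}{f_1},\dots,\frac{f_{p+1}}{f_1}\Big):\Lambda\setminus\{z\}\to\R^p.
\]
\end{defi}

It is well defined because $\ker f_1=\xi^{d-1}(z)$ contains no point of $\Lambda\setminus\{z\}$. The forms $f_1,\dots,f_{p+1}$ are orthonormal.

\begin{prop}\label{p:criterion}
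If the image of every limit projection has positive Lebesgue measure, then $\jac_W-\jac^u_p$ is bounded, and so $h_\G(\jac^u_p)=1$.
\end{prop}

\begin{proof}
If the difference is unbounded, there are distinct $\g_n\in\G$ with
\[
\frac{\big\|\wedge^{p+1}\g_n|_W\big\|}{\sigma_1(\g_n)\cdots\sigma_{p+1}(\g_n)}\to0.
\]
A subsequence defines a limit projection $F$, and by \eqref{e:top} the form $f_1\wedge\dots\wedge f_{p+1}$ vanishes on $W$. Thus, for almost every $x$, the forms $f_1,\dots,f_{p+1}$ are linearly dependent on $V_x$. The formula defining $F$ then sends $\P(V_x)\setminus\P(\ker f_1)$ into a proper affine subspace of $\R^p$, so $\Jac_xF=0$. By \eqref{e:area} the image of $F$ has measure zero, a contradiction. The last assertion follows from Theorem \ref{A}.
\end{proof}

\begin{remark}\label{r:mu}
The proof only needs that no limit form $f_1\wedge\dots\wedge f_{p+1}$ vanishes on $W$. This holds if every subspace of codimension $p+1$ is transverse to $V_x$ for a set of $x$ of positive measure. The latter is implied by the $\mu^\varphi$-irreducibility of the measure on tangent flags, which is what the argument of \cite[\S\S5--6]{PSW} requires.
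\end{remark}

\subsection{Limit curves}

\begin{proof}[Proof of Theorem \ref{B}(i)]
The compact $1$-manifold $\Lambda$ is a finite union of circles. Some element $\g\in\G$ of infinite order preserves each of them. Its iterates push every point but one towards its attracting fixed point, which must then lie on each circle. So $\Lambda$ is a single circle.

Let $F=f_2/f_1$ be a limit projection. If $F$ were equal to a constant $t$, the non-zero form $f_2-tf_1$ would vanish on $\Lambda\setminus\{z\}$, hence on $\Lambda$. This contradicts weak irreducibility. As $\Lambda\setminus\{z\}$ is connected, the image of $F$ is an interval of positive length, and Proposition \ref{p:criterion} applies.
\end{proof}

A variant of the map $f_2/f_1$ serves a similar purpose in \cite[Lemma 6.5]{PSW}.

\subsection{Hyperconvex and $\HH^{p+1,q-1}$-convex cocompact groups}\label{s:higher}

The group $\G$ is \emph{$(1,1,p+1)$-hyperconvex} if it is also $\sa_{p+1}$-Anosov and the sum $x+y+\xi^{d-p-1}(z)$ is direct for all distinct $x,y,z\in\Lambda$.

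Let $Q$ be a symmetric bilinear form of signature $(p+1,q)$. A projective Anosov subgroup of $\PO(Q)$ is \emph{$\HH^{p+1,q-1}$-convex cocompact} if any three distinct points of $\Lambda$ span a subspace of signature $(2,1)$. This is the characterization by Danciger--Gu\'eritaud--Kassel \cite{DGK} that is taken as the definition in \cite{PSW}.

\begin{proof}[Proof of Theorem \ref{B}(iii) and (iv)]
We show that every limit projection $F$ is injective. Its image is then open by invariance of domain, and Proposition \ref{p:criterion} applies.

Suppose that $F(x)=F(y)$ for distinct $x,y\in\Lambda\setminus\{z\}$. Choose $v\in x$ and $v'\in y$ with $f_1(v)=f_1(v')=1$. Then $u=v-v'$ is a non-zero vector of $x+y$ that lies in
\[
N=\ker f_1\cap\dots\cap\ker f_{p+1}.
\]
In case (iii), Theorem \ref{t:boundary}(ii) gives $N=\xi^{d-p-1}(z)$, which contradicts hyperconvexity.

In case (iv) we make adapted choices of scalar product and of singular value decompositions. Take an orthonormal basis $e_1,\dots,e_{p+1},e'_1,\dots,e'_q$ that is $Q$-orthogonal, with $Q(e_i,e_i)=1$ and $Q(e'_j,e_j')=-1$. Let $m=\min(p+1,q)$. Each $\g\in\G$ can be written as $kak'$ with $k,k'\in\mathsf O(p+1)\times\mathsf O(q)$. Here $a$ multiplies $e_i\pm e'_i$ by $e^{\pm t_i}$ for $i\leq m$, where $t_1\geq\dots\geq t_m\geq0$, and fixes the remaining basis vectors.

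As the $q$ least expanded directions of $a$ we take the $e_i-e_i'$ for $i\leq m$ and the $e'_j$ for $j>m$. The form $Q$ is non-positive on their span. Moreover, when $\sa_1(\g)>0$, the hyperplane $\ker f_1^\g$ is the $Q$-orthogonal of the isotropic line $U_1(\g^{-1})$. In the limit, $Q$ is non-positive on $N$, the line $z$ is isotropic, and $N\subset\ker f_1=z^\perp$.

So $Q(u,u)\leq0$. But in the space $x\oplus y\oplus z$, of signature $(2,1)$, the vector $u$ is orthogonal to the isotropic line $z$ and does not lie on it. This forces $Q(u,u)>0$, a contradiction.
\end{proof}

\section{Strongly irreducible counterexamples}\label{s:counter}

In this section we prove Theorem \ref{C}. Fix $p\geq2$ and put $n=p+1$. We first show that bending a closed hyperbolic $n$-manifold makes the critical exponent of $\sa_1$ arbitrarily large. We then pass to a symmetric power, where $\jac^u_p$ is at most a fixed multiple of $\sa_1$.

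\subsection{Bending}
Let $Q$ be a form of signature $(n,1)$ on $\R^{n+1}$. By Millson \cite{Mil}, there is a closed orientable hyperbolic manifold $M=\G_0\backslash\HH^n$, with $\G_0<\SO_0(Q)$, containing a connected, embedded, two-sided, non-separating totally geodesic hypersurface $\Sigma$.

Choose a lift $H=\HH^n\cap\P(v_0^\perp)$ of $\Sigma$, where $Q(v_0,v_0)=1$. Its stabilizer $\Delta<\G_0$ fixes $v_0$ and acts cocompactly on $H$. As $\dim H\geq2$, the group $\Delta$ is non-elementary. This is the only place where $p\geq2$ is needed.

The group $\G_0$ is an HNN extension of $A=\pi_1(M\setminus\Sigma)$ over $\Delta<A$. Its stable letter $s$ conjugates $\Delta$ to the subgroup $s\Delta s^{-1}<A$. The hyperplanes $H$ and $sH$ are distinct lifts of $\Sigma$, so they are disjoint.

For $r>0$, let $b_r$ multiply $v_0$ by $r$ and fix $v_0^\perp$ pointwise. It commutes with $\Delta$. Following Johnson--Millson \cite{JM}, we define $\rho_r:\G_0\to\PSL_{n+1}(\R)$ by
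\[
\rho_r(a)=a\quad(a\in A),\qquad\rho_r(s)=sb_r.
\]
This is a continuous path of representations through the inclusion $\rho_1$, so the following theorem applies.

\begin{thm}[Koszul, Benoist, Guichard--Wienhard]\label{t:convex}
Let $\rho:\G_0\to\PGL_{n+1}(\R)$ be joined to the inclusion by a path of representations. Then:
\begin{enumerate}
\item $\rho$ is faithful, and its image acts properly and cocompactly on a properly convex domain $\Omega\subset\P(\R^{n+1})$ \cite{Kos,Ben3};
\item $\Omega$ is strictly convex with $\mathrm C^1$ boundary \cite{Ben1}, and $\rho(\G_0)$ is projective Anosov with limit set $\partial\Omega$ \cite[\S6.2]{GW};
\item either $\Omega$ is an ellipsoid or $\rho(\G_0)$ is Zariski dense \cite{Ben0}.
\end{enumerate}
\end{thm}

\begin{lemma}\label{l:free}
For each $m\geq1$, the map $(c_1,\dots,c_m)\mapsto sc_1sc_2\cdots sc_m$ is injective on $\Delta^m$.
\end{lemma}

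\begin{proof}
This is clear for $m=1$. Let $m\geq2$, suppose that $(c_i)$ and $(c_i')$ have the same image, and put $c=(c_1')^{-1}c_1$. Then
\[
(c'_m)^{-1}s^{-1}\cdots(c_2')^{-1}s^{-1}\,c\,sc_2\cdots sc_m=1.
\]
The exponent of $s$ changes sign only at $s^{-1}cs$. Britton's lemma \cite[IV.2]{LS} therefore gives $c\in s\Delta s^{-1}$, so $c$ preserves both $H$ and $sH$. If $c$ were non-trivial, it would be loxodromic with axis contained in these two disjoint hyperplanes. Hence $c_1=c_1'$, and we conclude by induction.
\end{proof}

\subsection{The critical exponent of the first root}
We need the following instance of the usual invariant cone argument.

\begin{lemma}\label{l:cone}
Let $L$ be a matrix such that $\wedge^2L$ has rank one and non-zero trace. There are a neighborhood $\mathcal U$ of $L$ and $K>0$ such that
\[
\sa_1(g_1\cdots g_m)\leq Km
\]
for all $m\geq1$ and all invertible $g_1,\dots,g_m\in\mathcal U$.
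\end{lemma}

\begin{proof}
Write $(\wedge^2L)w=f(w)y$, so that $\theta=|f(y)|>0$. Consider the cone
\[
\mathcal K=\{w:\theta\|w\|\leq2\|y\|\,|f(w)|\}.
\]
The map $\wedge^2L$ sends the compact slice $\mathcal K\cap\{f=1\}$ to the single point $y$, which is interior to $\mathcal K$. Hence every $g$ in some neighborhood $\mathcal U$ of $L$ satisfies
\[
\|g\|\leq2\|L\|,\qquad g\mathcal K\subset\mathcal K,\qquad
|f(gw)|\geq\tfrac\theta2|f(w)|\ \text{ for } w\in\mathcal K.
\]
For $g=g_1\cdots g_m$ we obtain $\|g\|\leq(2\|L\|)^m$ and
\[
\|f\|\,\|y\|\,\|\wedge^2g\|\geq|f(gy)|\geq\theta\,(\theta/2)^m.
\]
The lemma follows, since $\sa_1(g)=\log\big(\|g\|^2/\|\wedge^2g\|\big)$.
\end{proof}

\begin{prop}\label{p:unbounded}
For every $R>0$ there is $r>0$ such that
\[
\liminf_{T\to\infty}\frac1T\log\#\{\g\in\G_0:\sa_1(\rho_r(\g))<T\}>R.
\]
\end{prop}

\begin{proof}
For large $N$ we will find $r$ and $N$ elements $c\in\Delta$ such that the matrices $\rho_r(sc)$, after rescaling, are all close to one fixed matrix $L$ as in Lemma \ref{l:cone}.

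\emph{Choice of two elements of $\Delta$.}
Consider the bilinear form on $v_0^\perp$ given by
\[
\beta(u,u')=Q(sv_0,v_0)\,Q(su,u')-Q(su,v_0)\,Q(sv_0,u').
\]
We have $\beta(u,u')=Q(y_u,u')$, where $y_u=Q(sv_0,v_0)\,su-Q(su,v_0)\,sv_0$ lies in $v_0^\perp$. Since $H$ and $sH$ are disjoint, $Q(sv_0,v_0)\neq0$. For $u\neq0$ the vectors $su$ and $sv_0$ are independent, so $y_u\neq0$. As $Q$ is non-degenerate on $v_0^\perp$, the form $\beta$ is not zero.

Isotropic vectors span $v_0^\perp$, so $\beta$ is non-zero on an open set of pairs of isotropic vectors. The pairs of fixed points of loxodromic elements of the cocompact group $\Delta$ are dense in $\partial H\times\partial H$. We can thus choose a loxodromic $\eta\in\Delta$ whose attracting and repelling isotropic eigenvectors $u^+,u^-$ satisfy
\[
\beta(u^+,u^-)\neq0,\qquad Q(u^+,u^-)=1.
\]
Let $\lambda>1$ be the eigenvalue of $\eta$ on $u^+$. As $j\to\infty$, the matrices $\lambda^{-j}\eta^j$ converge to $P:v\mapsto Q(v,u^-)u^+$.

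Since $\Delta$ is non-elementary, there is $\zeta\in\Delta$ such that $\zeta u^+$ is proportional to neither $u^+$ nor $u^-$. Then $\kappa=Q(\zeta u^+,u^-)$ is non-zero, and $P\zeta P=\kappa P$.

\emph{The limit matrix.}
For $N\geq1$ put
\[
r=\lambda^{3N},\qquad c_i=\eta^i\zeta\eta^{3N-i}\quad(N\leq i<2N).
\]
These $N$ elements of $\Delta$ are distinct, because they send the line $\R u^+$ to the distinct lines $\R\eta^i\zeta u^+$.

The matrix $r^{-1}b_rc_i$ fixes $v_0$, and on $v_0^\perp$ it equals $(\lambda^{-i}\eta^i)\,\zeta\,(\lambda^{i-3N}\eta^{3N-i})$. Both $i$ and $3N-i$ are at least $N$. So, as $N\to\infty$, the representatives $r^{-1}sb_rc_i$ of $\rho_r(sc_i)$ converge, uniformly in $i$, to
\[
L:v\mapsto Q(v,v_0)\,sv_0+\kappa\,Q(v,u^-)\,su^+.
\]
This matrix has rank two. Hence $\wedge^2L$ has rank one, and its trace is
\[
\det\begin{pmatrix}Q(sv_0,v_0)&Q(su^+,v_0)\\ \kappa\,Q(sv_0,u^-)&\kappa\,Q(su^+,u^-)\end{pmatrix}
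=\kappa\,\beta(u^+,u^-)\neq0.
\]

\emph{Counting.}
Let $\mathcal U$ and $K$ be given by Lemma \ref{l:cone}; they do not depend on $N$. For large $N$, all the matrices $r^{-1}sb_rc_i$ lie in $\mathcal U$. For every $m$, the $N^m$ products $\g=sc_{i_1}\cdots sc_{i_m}$ are distinct by Lemma \ref{l:free}. Since $\sa_1$ is invariant under scaling, they satisfy $\sa_1(\rho_r(\g))\leq Km$. The lower limit in the statement is therefore at least $(\log N)/K$, which exceeds $R$ for large $N$.
\end{proof}

\subsection{Symmetric powers}
Let $S:\PSL_{n+1}(\R)\to\PSL_d(\R)$ be the representation on $\Sym^p\R^{n+1}$. It is faithful and irreducible, and $d=\binom{2p+1}p$. For the natural scalar product, the singular values of $Sg$ are the monomials of degree $p$ in the $\sigma_i=\sigma_i(g)$.

The two largest monomials are $\sigma_1^p$ and $\sigma_1^{p-1}\sigma_2$. The product of the $p+1$ largest is at least $\prod_{j=0}^p\sigma_1^{p-j}\sigma_2^j$. Therefore
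\begin{equation}\label{e:sym}
\sa_1(Sg)=\sa_1(g),\qquad\jac^u_p(Sg)\leq\frac{p(p+1)}2\,\sa_1(g).
\end{equation}

\begin{proof}[Proof of Theorem \ref{C}]
Let $R>n-1$, take $r$ from Proposition \ref{p:unbounded}, and let $\Omega$ be the domain associated to $\rho_r$ by Theorem \ref{t:convex}.

If $\Omega$ were an ellipsoid, $\rho_r(\G_0)$ would be conjugate to a cocompact lattice in $\PO(n,1)$. Up to a bounded error, $\sa_1$ would then be the displacement of a base point of $\HH^n$, and its critical exponent would be $n-1<R$. So $\Omega$ is not an ellipsoid, and $\rho_r(\G_0)$ is Zariski dense. Its finite index subgroups are Zariski dense too, so $\G=S(\rho_r(\G_0))$ is strongly irreducible.

By \eqref{e:sym}, $\G$ is projective Anosov. The Veronese embedding $[v]\mapsto[v^p]$ sends $U_1(g)$ to $U_1(Sg)$, so it sends $\partial\Omega$ onto the limit set of $\G$. This limit set is thus a $\mathrm C^1$ sphere of dimension $n-1=p$.

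Finally, $S\circ\rho_r$ is faithful, so \eqref{e:sym} and Proposition \ref{p:unbounded} give
\[
\liminf_{T\to\infty}\frac1T\log\#\{\g\in\G:\jac^u_p(\g)<T\}\geq\frac{2R}{p(p+1)}.
\]
Since $R$ can be taken arbitrarily large, the theorem follows.
\end{proof}

\begin{remark}
For $0\leq t\leq1$, the series defining the affinity exponent in \cite{PSW} takes at $p+t$ the value
\[
\sum_{\g\in\G}e^{-\jac^u_p(\g)}\Big(\frac{\sigma_{p+2}(\g)}{\sigma_1(\g)}\Big)^t.
\]
By the Anosov condition, $\log(\sigma_1/\sigma_{p+2})$ is at most a constant multiple of $1+\jac^u_p$ on $\G$. So the series diverges for small $t>0$ as soon as $h_\G(\jac^u_p)>1$. For such groups in Theorem \ref{C}, the affinity exponent is strictly larger than the Hausdorff dimension of the limit set. The two agree for irreducible Anosov subgroups of $\SL_3(\R)$, by Li--Pan--Xu \cite{LPX}.
\end{remark}

\end{document}
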